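\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CF}{\mathsf{CF}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\rge}{\operatorname{rge}}

\begin{document}

\title[The tree property and Nairian models]{The tree property at successors of singular cardinals in extensions of Nairian models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
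Forcing over a minimal Nairian model, we obtain $\ZFC+\GCH$ together with the strong tree property at the successor of every singular cardinal of countable cofinality. The proof assumes that the supercompactness measures of the Nairian model are generated by clubs. We do not prove this assumption, so the result is conditional. If the assumption holds, then the tree property at $\aleph_{\omega+1}$, whose known consistency proofs use supercompactness, is consistent relative to a Woodin cardinal which is a limit of Woodin cardinals.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the consistency strength of the tree property at $\aleph_{\omega+1}$. We show that an upper bound far below a superstrong cardinal follows from one statement about the measures of a known model of determinacy.

\begin{definition}[$\CF$]\label{cf}
For every set $X$, every normal fine measure $\mu$ on $\cP_{\omega_1}(X)$ and every $B\in\mu$, there are a set $X'\supseteq X$ and a club $C\subseteq\cP_{\omega_1}(X')$ such that $\sigma\cap X\in B$ for all $\sigma\in C$.
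\end{definition}

Here a \emph{club} is a cofinal set closed under unions of increasing $\omega$-sequences. Let $\mathsf{T}$ be the theory $\ZF+\AD_{\bR}+{}$``$\Theta$ is regular''${}+V=L(\cP(\bR))$, together with Steel's Hod Pair Capturing. Minimal Nairian models are recalled in \S\ref{nairian}.

\begin{theorem}\label{main}
Assume $\mathsf{T}$, and let $N$ be a minimal Nairian model satisfying $\CF$. Then $N$ has a class forcing extension satisfying $\ZFC+\GCH$ in which $\nu^+$ has the strong tree property for every singular cardinal $\nu$ of countable cofinality.
\end{theorem}

Sargsyan has shown that $\mathsf{T}$ with a minimal Nairian model is consistent relative to a Woodin limit of Woodin cardinals (as reported in \cite{BLS1,BLS2,MS}).

\begin{corollary}\label{cor}
Suppose that $\mathsf{T}$ proves that minimal Nairian models satisfy $\CF$. Then the conclusion of Theorem \ref{main}, and in particular the tree property at $\aleph_{\omega+1}$, is consistent relative to a Woodin limit of Woodin cardinals.
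\end{corollary}

\subsection{The tree property at $\aleph_{\omega+1}$}
Magidor and Shelah \cite{MaSh} proved that the successor of a singular limit of strongly compact cardinals has the tree property, and they forced the tree property at $\aleph_{\omega+1}$ from a hypothesis beyond a huge cardinal. Sinapova \cite{Sin} reduced the hypothesis to infinitely many supercompact cardinals; see also Neeman \cite{Nee}. At the same level of large cardinals, Fontanella \cite{Fon} obtained the strong tree property at $\aleph_{\omega+1}$, and Hachtman and Sinapova \cite{HS} obtained the super tree property. Golshani and Hayut \cite{GH} treated countably many successors of singular cardinals at once.

The known lower bounds come from the failure of square; see for instance \cite{St}. Blue, Larson and Sargsyan \cite{BLS2} showed that the failure of $\square_\kappa$ for all uncountable $\kappa$ is weaker than a Woodin limit of Woodin cardinals. They asked which natural combinatorial principles yield an inner model with a superstrong cardinal. Corollary \ref{cor} removes the tree property at $\aleph_{\omega+1}$ from the list of candidates, unless $\CF$ can fail in a minimal Nairian model.

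\subsection{Forcing over Nairian models}
Nairian models were introduced in \cite{BLS1}, where it is shown that $\omega_1$ is supercompact in the model used here. Our forcing is the iteration of \cite{BLS2}, and we use the uniformization theorem of Mohammadpour and Sargsyan \cite{MS}. The category quantifier of \S\ref{nairian} comes from Woodin's construction of an $\omega_1$-dense ideal, as generalized in \cite{MS}.

As in \cite{MaSh}, we first narrow a tree and then find a branch. There, the second step uses an ultrafilter whose completeness exceeds the width left by the first. Here both steps are instances of Theorem \ref{cover}, whose proof uses only countably complete measures. Long descending sequences of conditions, guided by $\diamondsuit$, take the place of the higher completeness. That construction is a relative of Jensen's construction of a Suslin tree and of the ladder system arguments of Hayut and Magidor \cite{HM}. The diagonalization in \S\ref{escape} is in the style of the usual arguments for Namba forcing.

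\subsection{What remains open}
We fall short of an unconditional upper bound, because we have not been able to answer the following question.

\begin{question}
Does $\CF$ hold in minimal Nairian models?
\end{question}

The required clubs exist in the ambient model of $\AD_\bR$, and the issue is to find them inside $N$. Goldberg and Sargsyan \cite{GS} proved that in $N$ each $\cP_{\omega_1}(X)$ carries exactly one normal fine measure. In that connection they list Sargsyan's \emph{quasi-club conjecture} as open. Our only use of $\CF$ is in Lemma \ref{generic}.

\section{Preliminaries}

\subsection{Tree properties}
A partial order is \emph{$\nu^+$-directed} if each of its subsets of size at most $\nu$ has an upper bound.

\begin{definition}
A \emph{$\nu$-system} consists of a $\nu^+$-directed partial order $(\Lambda,\preceq)$, nonempty sets $T_a$ of size at most $\nu$ for $a\in\Lambda$, and maps $\pi_{ab}\colon T_b\to T_a$ for $a\preceq b$, such that $\pi_{aa}$ is the identity and $\pi_{ab}\circ\pi_{bc}=\pi_{ac}$. A \emph{thread} is a sequence $\langle t_a:a\in\Lambda\rangle\in\prod_aT_a$ such that $\pi_{ab}(t_b)=t_a$ whenever $a\preceq b$.
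\end{definition}

The levels of a $\nu^+$-tree form a $\nu$-system, and its threads are the cofinal branches. The \emph{strong tree property} at $\nu^+$ says that, for all $\gamma\geq\nu^+$, every thin $\cP_{\nu^+}(\gamma)$-list has a cofinal branch \cite{Wei}. A list $\langle d_a\subseteq a : a\in\cP_{\nu^+}(\gamma)\rangle$ is thin if $T_c=\{d_a\cap c:a\supseteq c\}$ has size at most $\nu$ for all $c$ in some club. These sets form a $\nu$-system under restriction, and the union of a thread is a cofinal branch. So it suffices to find threads.

The following is the standard version for systems of Kurepa's theorem on narrow trees.

\begin{lemma}[$\ZFC$]\label{kurepa}
Let $\omega\leq\chi<\nu$. A $\nu$-system in which every $T_a$ has size at most $\chi$ has a thread.
\end{lemma}

\begin{proof}
By directedness, $\bigcap_{b\succeq a}\pi_{ab}[T_b]$ equals $\pi_{ab}[T_b]$ for all large enough $b$. Replacing $T_a$ by this set, we may assume that all the maps are onto.

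It is enough to find $a$ such that $\pi_{ab}$ is injective for all $b\succeq a$. If there is none, choose an increasing sequence $\langle a_i:i\leq\chi^+\rangle$ such that no $\pi_{a_ia_{i+1}}$ is injective, and let $b=a_{\chi^+}$. The sets $\{(s,t):\pi_{a_ib}(s)=\pi_{a_ib}(t)\}$ form a strictly decreasing $\chi^+$-sequence of subsets of $T_b\times T_b$, which is impossible.
\end{proof}

\subsection{The minimal Nairian model}\label{nairian}
Assume $\mathsf{T}$. The Nairian model at $\xi<\Theta$ consists of the sets of rank below $\xi$ that are hereditarily ordinal definable from bounded $\omega$-sequences in $\xi$. We take \emph{minimal} in the sense of \cite[Definition 1.1]{BLS2}, and we fix a minimal Nairian model $N$. Apart from $\CF$, we use only the three theorems quoted in this subsection and the next.

\begin{theorem}[Blue--Larson--Sargsyan \cite{BLS1}]\label{basic}
$N$ satisfies $\ZF+\DC+\AD$, and in $N$ there is a normal fine measure on $\cP_{\omega_1}(X)$ for every set $X$.
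\end{theorem}

Work in $N$, and let $\mu$ be such a measure. For $u\in X^{<\omega}$ write
\[\forall^*e\supseteq u\ \varphi(e)\]
if, for $\mu$-almost every $\sigma$, $\varphi(e)$ holds for comeager many $e\in\sigma^\omega$ extending $u$. A subset of $X^{<\omega}$ is \emph{dense} if it contains an extension of every member of $X^{<\omega}$.

\begin{theorem}[Mohammadpour--Sargsyan \cite{MS}]\label{unif}
In $N$, every nonempty set is a surjective image of a set $X$, of the form $\kappa^\omega$, with the following property. If $R$ is a relation with domain $X^\omega$, then for densely many $u\in X^{<\omega}$ there is a function $f$ on $X^\omega$ such that $\forall^*e\supseteq u\ R(e,f(e))$.
\end{theorem}

In \cite{MS} this appears as the \L o\'s property of the ultrafilter $\mu/g$ on $X^\omega$ induced by a generic $g\subseteq\mathrm{Col}(\omega,X)$. To get the form above, apply that property to the formula $\exists w\,R(x,w)$ and the identity function.

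\subsection{Forcing Choice}
We force over $N$ with $\mathrm{Col}(\omega_1,\bR)$ followed by the full support class iteration of \cite{BLS2}. That iteration successively wellorders the levels $\mathsf{H}_\alpha$ of a hierarchy exhausting $N$. We need the following facts, for which see \cite[Part 1, in particular Theorem 8.7]{BLS2} or the account in \cite[\S2.4]{MS}.

\begin{theorem}[Blue--Larson--Sargsyan]\label{choice}
Every generic extension $W$ of $N$ by this iteration satisfies $\ZFC+\GCH$. Moreover:
\begin{enumerate}
\item The initial segments of the iteration are countably closed, and $N$ is closed under countable sequences in $W$.
\item Every set in $W$ belongs to the extension of $N$ by a set-sized initial segment.
\item Each singular cardinal of $W$ is a limit of cardinals $\theta$ for which there is an initial segment $\bP_0$, with generic filter $G_0$, such that
\begin{enumerate}
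\item $|\bP_0|\leq\theta$ in $W$, and
\item in $N[G_0]$, every later segment has lower bounds for descending sequences of length at most $\theta$, and adds no $\theta$-sequences of elements of $N[G_0]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

In (3), $\theta$ is the height of a successor level $\mathsf{H}_\alpha$, and $\bP_0$ ends with $\mathrm{Col}(\theta,\mathsf{H}_\alpha)$. For the rest of the paper we fix $W$ and assume that $N\vDash\CF$.

\section{Sequences generic over countable hulls}

Fix $X$ and $\mu$ as in Theorem \ref{unif}. The quantifier $\forall^*$ is always evaluated in $N$. It commutes with countable conjunctions.

\begin{lemma}\label{category}
The following hold in $N$ for every relation $\varphi\subseteq X^\omega\times X^{<\omega}$.
\begin{enumerate}
\item Suppose that for $\mu$-almost every $\sigma$, nonmeager many $e\in\sigma^\omega$ extending $u$ satisfy $\exists w\in\sigma^{<\omega}\,\varphi(e,w)$. Then there are $v\supseteq u$ and $w$ such that $\forall^*e\supseteq v\ \varphi(e,w)$.
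\item $\forall^*e\supseteq\emptyset$, for all $n<\omega$ and $w\in\rge(e)^{<\omega}$, if $\forall^*d\supseteq e\rest n\ \varphi(d,w)$, then $\varphi(e,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By $\AD$, all subsets of $\sigma^\omega$ have the Baire property. So for almost every $\sigma$ there are $v,w\in\sigma^{<\omega}$, with $v\supseteq u$, such that $\varphi(e,w)$ holds for comeager many $e\in\sigma^\omega$ extending $v$. By normality, one pair $(v,w)$ works for almost every $\sigma$.

(2) By normality, almost every $\sigma$ has the following property: whenever $v,w\in\sigma^{<\omega}$ and $\forall^*d\supseteq v\ \varphi(d,w)$, the set of $e\in\sigma^\omega$ that extend $v$ and fail $\varphi(e,w)$ is meager. There are only countably many such pairs $(v,w)$.
\end{proof}

A \emph{hull} is an elementary submodel, in $W$, of $H_\vartheta^W$, where $\vartheta$ is a sufficiently large regular cardinal. If $Y$ is a countable hull with $X\in Y$, then $e\in(X\cap Y)^\omega$ is \emph{$Y$-generic} if it has an initial segment in every dense subset of $X^{<\omega}$ that belongs to $N\cap Y$. Such an $e$ is in $N$, and its range is $X\cap Y$.

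\begin{lemma}\label{generic}
Suppose that $A\in N$ and $\forall^*e\supseteq u\ (e\in A)$. There is $z\in N$ such that, for every countable hull $Y$ containing $z$, every $Y$-generic $e\supseteq u$ belongs to $A$.
\end{lemma}

\begin{proof}
Work first in $N$. A \emph{witness for} $d\in X^\omega$ is a sequence $\langle O_k:k<\omega\rangle$ of dense subsets of $\rge(d)^{<\omega}$ such that $A$ contains every $e\in\rge(d)^\omega$ which extends $u$ and has an initial segment in each $O_k$. For almost every $\sigma$, every $d$ with range $\sigma$ has a witness. By Theorem \ref{unif}, there are $v_0$ and a function $d\mapsto\langle O_k(d):k<\omega\rangle$ whose value is a witness for $d$, $\forall^*d\supseteq v_0$. Let
\[\Delta_k=\{(v,w): v\supseteq v_0\text{ and }\forall^*d\supseteq v\ (w\in O_k(d))\}.\]
By Lemma \ref{category}(1), every pair $(v,w)$ with $v\supseteq v_0$ has a coordinatewise extension in $\Delta_k$.

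Let $B$ be the set of $\sigma\supseteq\rge(v_0)$ such that comeager many $d\in\sigma^\omega$ extending $v_0$ satisfy the following.
\begin{enumerate}
\item[(a)] $\rge(d)=\sigma$, and $\langle O_k(d):k<\omega\rangle$ is a witness for $d$.
\item[(b)] If $k,n<\omega$, $w\in\sigma^{<\omega}$ and $(d\rest n,w)\in\Delta_k$, then $w\in O_k(d)$.
\end{enumerate}
By Lemma \ref{category}(2), $B\in\mu$. Let $X'$ and $C$ be given by $\CF$ for $B$, and put $z=(X,X',C,\langle\Delta_k:k<\omega\rangle)$.

Now let $Y$ be a countable hull containing $z$, let $\sigma=Y\cap X$, and let $e\supseteq u$ be $Y$-generic. By Theorem \ref{choice}(1), $C$ is a club in $W$. Hence $Y\cap X'\in C$, and $\sigma\in B$.

For $k<\omega$ and $v\in\sigma^{<\omega}$ extending $v_0$, the set $\{w:\exists v'\supseteq v\ (v',w)\in\Delta_k\}$ is dense and belongs to $N\cap Y$. So it contains an initial segment of $e$, and a corresponding $v'$ can be found in $Y$. Therefore
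\[\{d\in\sigma^\omega:\exists n,m\ (d\rest n,e\rest m)\in\Delta_k\}\]
is open and dense among the extensions of $v_0$. Choose $d$ in all these sets and satisfying (a) and (b). By (b), $e$ has an initial segment in each $O_k(d)$. By (a), $e\in A$.
\end{proof}

\section{Covering by few nodes}\label{covering}

In this section we work in $W$. Let $\nu$ be a singular cardinal of cofinality $\omega$, and let $\langle\nu_m:m<\omega\rangle$ be an increasing sequence of infinite cardinals with limit $\nu$. Fix a $\nu$-system in which $\Lambda$ has no largest element and each $T_a$ is a subset of $\nu$.

Suppose we are given sets $B_{a,\eta}\subseteq T_a$, for $a\in\Lambda$ and $\eta<\chi$. A node $t\in T_b$ \emph{meets} $(a,\eta)$ if $a\preceq b$ and $\pi_{ab}(t)\in B_{a,\eta}$. A set $F\subseteq T_b$ is an \emph{$\eta$-cover} of $I\subseteq\Lambda$ if, for each $a\in I$, some $t\in F$ meets $(a,\eta)$.

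\begin{theorem}\label{cover}
Let $\chi<\nu$ be regular and uncountable, and suppose that
\begin{enumerate}
\item[$(*)$] for every $I\subseteq\Lambda$ of size $\chi^+$ and every upper bound $b$ of $I$, there are $t\in T_b$ and $\eta<\chi$ such that $t$ meets $(a,\eta)$ for $\chi^+$ many $a\in I$.
\end{enumerate}
Then there are $\eta<\chi$, $m<\omega$ and a cofinal $D\subseteq\Lambda$ such that
\begin{enumerate}
\item[$(**)$] for every $I\subseteq D$ of size at most $\nu$ and every upper bound $b$ of $I$, $T_b$ contains an $\eta$-cover of $I$ of size at most $\nu_m$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section.

\subsection{Notation for \S\ref{covering}}
We may assume that the underlying set of $\Lambda$ is an ordinal $\gamma$, necessarily greater than $\nu$. Let $\kappa=\chi^+$. Choose $\theta\in[\kappa,\nu)$, $\bP_0$ and $G_0$ as in Theorem \ref{choice}(3), and put $N_0=N[G_0]$. Thus $N_0$ is closed under $\theta$-sequences in $W$.

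Let $\bP=\bP_0*\dot\bQ$ be a longer set-sized initial segment, with generic filter $G$, such that $N[G]$ contains the system, the sequence of sets $B_{a,\eta}$, and $\cP(\gamma\times\gamma)^W$. Let $\bQ=\dot\bQ^{G_0}$. Fix $\bP$-names for the system and for the sequence of sets $B_{a,\eta}$; we also regard them as $\bQ$-names in $N_0$. Fix $p^*\in G$ forcing all our assumptions about them, including $(*)$.

Choose $X$ as in Theorem \ref{unif}, with a surjection $x\mapsto(p_x,\alpha_x)$ in $N$ from $X$ onto $\bP\times\gamma$. Define $p(u)\in\bP$, for $u\in X^{<\omega}$, by $p(\emptyset)=p^*$ and
\[p(u^\frown x)=\begin{cases}p_x&\text{if }p_x\leq p(u),\\ p(u)&\text{otherwise.}\end{cases}\]
If $\Delta\in N$ is dense among the extensions of $u$, then
\begin{equation}\label{dense}
\{p(v):v\supseteq u,\ v\in\Delta\}\text{ is dense below }p(u).
\end{equation}
Call $u$ \emph{good} if $p(u)\in G$. By \eqref{dense}, a good $u$ has a good extension in every such $\Delta$. All hulls below contain the objects fixed so far, as well as $\bQ$ and $\cP(\bQ)^{N_0}$.

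For $\eta<\chi$ and $E\subseteq\gamma$, let $\Phi(\eta,E)$ be the statement
\begin{center}
for every upper bound $b$ of $E$ there is $t\in T_b$ that meets $(a,\eta)$ for all $a\in E$.
\end{center}

\begin{definition}\label{unavoidable}
In $N$, a pair $(\eta,E)$ is \emph{unavoidable for} $e\in X^\omega$ if
\begin{enumerate}
\item $\eta<\chi$ and $\{\eta\}\cup E\subseteq\{\alpha_{e(n)}:n<\omega\}$,
\item for each $n<\omega$ there are $a\in E$ and $k<\omega$ such that $p(e\rest k)\Vdash\alpha_{e(n)}\preceq a$, and
\item every lower bound of $\langle p(e\rest k):k<\omega\rangle$ in $\bP$ forces $\Phi(\eta,E)$.
\end{enumerate}
\end{definition}

\subsection{Unavoidable pairs exist}

\begin{lemma}\label{chain}
Let $u$ be good and let $z\in N$. There are a countable hull $Y$ containing $z$ and a $Y$-generic $e\supseteq u$ for which some pair is unavoidable.
\end{lemma}

\begin{proof}
By $\GCH$ and Gregory's theorem \cite{Gre}, $\diamondsuit$ holds on the set of ordinals of cofinality $\omega$ below $\kappa$. So there are $\eta_i<\chi$ and $S_i\subseteq i$, for such ordinals $i$, with the following property: for all $\eta<\chi$ and $S\subseteq\kappa$, stationarily many $i$ satisfy $(\eta_i,S_i)=(\eta,S\cap i)$.

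Let $q^*\in\bQ$ be the value of the second coordinate of $p(u)$. In $W$, we define by recursion on $i<\kappa$ hulls $Z_i$, conditions $q_i\in\bQ$ and ordinals $a_i<\gamma$. The conditions will be descending and below $q^*$. Every sequence of at most $\theta$ conditions that we form belongs to $N_0$, so the descending ones have lower bounds.

At stage $i$, we first choose a lower bound $r_i\leq q^*$ of $\langle q_j:j<i\rangle$ and an ordinal $b_i<\gamma$. Call $i$ \emph{active} if $\operatorname{cf}(i)=\omega$ and they can be chosen so that $r_i$ forces
\begin{equation}\label{kill}
\begin{gathered}
b_i\text{ is an upper bound of }\{a_j:j\in S_i\},\text{ and}\\
\text{no }t\in T_{b_i}\text{ meets }(a_j,\eta_i)\text{ for all }j\in S_i.
\end{gathered}
\end{equation}
If $i$ is active, choose them in this way. Otherwise choose them arbitrarily.

Next let $Z_i$ be a hull of size $\theta$ such that
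\[\bP_0\cup\theta\cup\{u,z,b_i\}\cup\bigcup_{j<i}\bigl(Z_j\cup\{q_j,a_j\}\bigr)\subseteq Z_i.\]
Finally choose $q_i\leq r_i$ and $a_i$ so that
\begin{enumerate}
\item[(a)] $q_i$ extends a member of every dense subset of $\bQ$ in $Z_i\cap N_0$, and
\item[(b)] $q_i$ forces that $a_i$ is a strict upper bound of $Z_i\cap\gamma$.
\end{enumerate}
Clause (a) takes $\theta$ steps. Clause (b) is possible because $Z_i\cap\gamma$ has size $\theta$ in $N_0$. Note that the $a_i$ are distinct, and are forced to be $\preceq$-increasing.

Take a lower bound of $\langle q_i:i<\kappa\rangle$. It forces $(*)$, and $\bQ$ adds no subsets of $\kappa$. So it has an extension $q$ for which there are $b$, $t$, $\eta$ and an unbounded $S\subseteq\kappa$ in $N_0$ such that $q$ forces the following: $b$ is an upper bound of $\{a_i:i<\kappa\}$, $t\in T_b$, and $t$ meets $(a_j,\eta)$ for all $j\in S$. Choose $i$ of cofinality $\omega$ such that $(\eta_i,S_i)=(\eta,S\cap i)$ and $S_i$ is cofinal in $i$.

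The stage $i$ is not active. For if it were, $q$ would force $a_j\preceq b_i\preceq a_i\preceq b$ for all $j\in S_i$, and $\pi_{b_ib}(t)$ would contradict \eqref{kill}. Hence every lower bound of $\langle q_j:j<i\rangle$ forces $\Phi(\eta,\{a_j:j\in S_i\})$.

Let $\langle j_n:n<\omega\rangle$ be increasing and cofinal in $S_i$, and put $E=\{a_{j_n}:n<\omega\}$. Every lower bound of $\langle q_{j_n}:n<\omega\rangle$ forces that $E$ and $\{a_j:j\in S_i\}$ have the same upper bounds. So it forces $\Phi(\eta,E)$.

It remains to express this in terms of $\bP$ and a countable hull. Let $Z=\bigcup_{j<i}Z_j$, which is a hull. For each $n$ choose $(s_n,\dot q_n)\in\bP\cap Z$ with $s_n\in G_0$ and $\dot q_n^{G_0}=q_{j_n}$. Both $E$ and $\langle\dot q_n:n<\omega\rangle$ are in $N$. So some $s\in G_0$ forces over $N$ that every lower bound of $\langle\dot q_n:n<\omega\rangle$ in $\dot\bQ$ forces $\Phi(\eta,E)$. Since $\bP_0\subseteq Z$, we have $s\in Z$. Let $Y\prec Z$ be a countable hull containing $u$, $z$, $s$, $\eta$, and each $a_{j_n}$ and $(s_n,\dot q_n)$. Let
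\[g=\{(s',\dot q)\in\bP: s'\in G_0\text{ and }q_{j_n}\leq\dot q^{G_0}\text{ for some }n\}.\]
This is a filter containing $p(u)$.

We claim that $g\cap Y$ meets every dense $\Delta\subseteq\bP$ in $N\cap Y$. The set $\{\dot q^{G_0}:(s',\dot q)\in\Delta,\ s'\in G_0\}$ is dense in $\bQ$, and it belongs to $Z_{j_n}\cap N_0$ for some $n$. By (a), there is $(s',\dot q)\in\Delta$ with $s'\in G_0$ and $q_{j_n}\leq\dot q^{G_0}$. As $q_{j_n}\in Y$, there is such a pair in $Y$.

By the claim and \eqref{dense}, we can build a $Y$-generic $e\supseteq u$ with $p(e\rest k)\in g$ for all $k$. For each $p\in g\cap Y$, genericity gives a $k$ such that $p(e\rest k)$ is below $p$ or incompatible with $p$, and the second case cannot occur. So $\langle p(e\rest k):k<\omega\rangle$ is coinitial in $g\cap Y$.

We check that $(\eta,E)$ is unavoidable for $e$. Clause (1) holds because $\{\alpha_{e(n)}:n<\omega\}=Y\cap\gamma$. If $c\in Y\cap\gamma$, then $c\in Z_{j_n}$ for some $n$, so $q_{j_n}\Vdash c\preceq a_{j_n}$ by (b). Hence some member of $g\cap Y$ forces $c\preceq a_{j_n}$, which gives (2). A lower bound of $\langle p(e\rest k):k<\omega\rangle$ lies below $(s,1)$ and below every $(s_n,\dot q_n)$, so (3) follows from the choice of $s$.
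\end{proof}

\begin{lemma}\label{function}
There are a good $u$, an $\eta<\chi$ and a function $e\mapsto E(e)$ in $N$ such that
\[\forall^*e\supseteq u\ \bigl((\eta,E(e))\text{ is unavoidable for }e\bigr).\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{unif} to the relation which assigns to $e$ its unavoidable pairs, or $\emptyset$ if there are none. Then use Lemma \ref{category}(1) to decide whether the chosen value is $\emptyset$ and, if it is not, to fix its first coordinate. This is possible because that coordinate has the form $\alpha_x$ with $x\in\rge(e)$. We obtain a dense set, in $N$, of sequences $u$ such that either the displayed statement holds for some $\eta$ and some function, or else $\forall^*e\supseteq u$ no pair is unavoidable for $e$.

Take a good $u$ in this set. If the second alternative held, Lemma \ref{generic} would give a $z$ contradicting Lemma \ref{chain}.
\end{proof}

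\subsection{Escaping a level}\label{escape}
Fix $u$, $\eta$ and $e\mapsto E(e)$ as in Lemma \ref{function}. In $N$, let
\[\Gamma=\{(v,a)\in X^{<\omega}\times\gamma:\forall^*e\supseteq v\ (a\in E(e))\}.\]
For good $v\supseteq u$, let
\[D_v=\{a<\gamma:(v',a)\in\Gamma\text{ for some good }v'\supseteq v\}.\]

\begin{lemma}\label{cofinal}
Each $D_v$ is cofinal in $\Lambda$.
\end{lemma}

\begin{proof}
Fix $c<\gamma$, and let $w\supseteq v$ be arbitrary. By fineness and Definition \ref{unavoidable}, $\forall^*e\supseteq w$ there are $x\in\rge(e)$ and $k<\omega$ such that $\alpha_x\in E(e)$ and $p(e\rest k)\Vdash c\preceq\alpha_x$. Use Lemma \ref{category}(1) to fix $x$ and $e\rest k$. This gives $v'\supseteq w$ and $a$ such that $(v',a)\in\Gamma$ and $p(v')\Vdash c\preceq a$. So the set of such $v'$, which belongs to $N$, is dense among the extensions of $v$. A good member of it provides $a\in D_v$ with $c\preceq a$.
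\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
By Lemma \ref{cofinal}, it suffices to show that $(**)$ holds for $\eta$, some $D_v$ and some $m$. Suppose not.

Let $A\in N$ be the set of $e$ such that $(\eta,E(e))$ is unavoidable for $e$, and such that $a\in E(e)$ whenever $a\in\{\alpha_{e(k)}:k<\omega\}$ and $(e\rest n,a)\in\Gamma$ for some $n$. By Lemma \ref{category}(2), $\forall^*e\supseteq u\ (e\in A)$. Let $z$ be given by Lemma \ref{generic}. Choose a hull $Z$ of size $\nu$ with $\nu\cup\{u,z,\Gamma\}\subseteq Z$, and let $b$ be an upper bound of $Z\cap\gamma$.

We claim that for every good $v\supseteq u$ in $Z$ and every $m<\omega$, there are $a\in Z\cap\gamma$ and a good $v'\supseteq v$ in $Z$ such that
\begin{equation}\label{step}
(v',a)\in\Gamma,\text{ and no }t\in T_b\cap\nu_m\text{ meets }(a,\eta).
\end{equation}
Indeed, $Z$ contains a counterexample to $(**)$ for $D_v$ and $m$. This is a set $I\subseteq D_v$ of size at most $\nu$ and an upper bound $b'$ of $I$ such that $T_{b'}$ contains no $\eta$-cover of $I$ of size at most $\nu_m$. We have $I\subseteq Z$ and $b'\preceq b$. Since $\pi_{b'b}[T_b\cap\nu_m]$ is not an $\eta$-cover of $I$, there is $a\in I$ such that no $t\in T_b\cap\nu_m$ meets $(a,\eta)$. As $a\in D_v\cap Z$, the required $v'$ exists in $Z$.

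Now build good sequences $u=v_0\subseteq v_1\subseteq\cdots$ in $Z$, ordinals $c_m\in Z\cap\gamma$, and countable hulls $Y_0\subseteq Y_1\subseteq\cdots$ contained in $Z$, with $u,z\in Y_0$. At step $m$, first extend $v_m$ to a good sequence in $Z$ that lies in a given dense set from $N\cap Y_m$. Then use the claim to find a further extension $v_{m+1}$ and an ordinal $c_m$ such that $(v_{m+1},c_m)$ satisfies \eqref{step}. Put $v_{m+1}$ and $c_m$ into $Y_{m+1}$. By bookkeeping, arrange that every dense subset of $X^{<\omega}$ in $N\cap Y$ is treated, where $Y=\bigcup_mY_m$.

The sequence $e=\bigcup_mv_m$ is $Y$-generic, so $e\in A$. Therefore
\[\{c_m:m<\omega\}\subseteq E(e)\subseteq Y\cap\gamma.\]
The descending sequence $\langle p(e\rest k):k<\omega\rangle$ is in $N$ and consists of members of $G$. Since $\bP$ is countably closed and $N\vDash\DC$, it has a lower bound in $G$. Hence $\Phi(\eta,E(e))$ is true. As $b$ is an upper bound of $E(e)$, some $t\in T_b$ meets $(c_m,\eta)$ for all $m$. But $t<\nu_m$ for some $m$, which contradicts \eqref{step}.
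\end{proof}

\section{The proof of Theorem \ref{main}}

Work in $W$. Let $\nu$ and $\langle\nu_m:m<\omega\rangle$ be as in \S\ref{covering}, and fix a $\nu$-system. We must find a thread. This is trivial if $\Lambda$ has a largest element, so assume that it has none, and that each $T_a$ is a subset of $\nu$. The restriction of the system to a cofinal subset of $\Lambda$ is a system of the same kind, and each of its threads extends to a thread of the original system.

We first apply Theorem \ref{cover} with $\chi=\omega_1$. Let $B_{a,n}=T_a\cap\nu_n$ for $n<\omega$, and let $B_{a,\eta}=\emptyset$ for $\eta\geq\omega$. If $a\preceq b$, then every $t\in T_b$ meets $(a,n)$ for some $n<\omega$. So $(*)$ holds by the pigeonhole principle. We obtain $\eta$, $m$ and a cofinal $D$ satisfying $(**)$. Applying $(**)$ to a singleton shows that $\eta$ is some $n<\omega$.

Next let $\chi<\nu$ be a regular uncountable cardinal with $\chi\geq\nu_n,\nu_m$. For $a\in D$ and $\zeta<\chi$, let $B'_{a,\zeta}=T_a\cap\{\zeta\}$. We verify $(*)$ for these sets and the system restricted to $D$. Let $I\subseteq D$ have size $\chi^+$, and let $b\in D$ be an upper bound of $I$. By $(**)$, there is $F\subseteq T_b$ of size at most $\chi$ such that each $a\in I$ has some $t\in F$ with $\pi_{ab}(t)<\nu_n$. There are at most $\chi$ possibilities for the pair $(t,\pi_{ab}(t))$, so one pair occurs for $\chi^+$ many $a\in I$. This is $(*)$.

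A second application of Theorem \ref{cover} gives $\zeta<\chi$, $k<\omega$ and a cofinal $D'\subseteq D$ with the following property. For every $I\subseteq D'$ of size at most $\nu$ and every upper bound $b\in D$ of $I$, there is $F\subseteq T_b$ of size at most $\nu_k$ such that $\zeta\in\pi_{cb}[F]$ for all $c\in I$. In particular $\zeta\in T_c$ for all $c\in D'$. For $a\in\Lambda$, let
\[T'_a=\{\pi_{ac}(\zeta):c\in D',\ a\preceq c\}.\]
These sets are nonempty, and $\pi_{ab}[T'_b]\subseteq T'_a$ for $a\preceq b$.

Each $T'_a$ has size at most $\nu_k$. Otherwise choose a set $I\subseteq D'$ of $\nu_k^+$ many points $c\succeq a$ with distinct values $\pi_{ac}(\zeta)$, and take $b$ and $F$ as above. All these values lie in $\pi_{ab}[F]$, a set of size at most $\nu_k$, which is a contradiction.

By Lemma \ref{kurepa}, the system formed by the sets $T'_a$ has a thread, and this is a thread of the original system. \qed

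\end{document}
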